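\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\medskip}

\def\Prob{{\rm\bf Pr}}
\def\Ex{{\rm\bf E}}
\def\avd{{\em avd}}

\title{\bf A Short Proof of the $\Delta+300$ Bound on the Adjacent Vertex
Distinguishing Edge Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper edge coloring is an \avd-coloring if the two ends of every edge
see different sets of colors. Hatami proved that $\Delta+300$ colors
suffice for a graph with no isolated edges and maximum degree
$\Delta>10^{20}$. We give a short proof that is valid for every $\Delta$
and uses only Vizing's Theorem and one application of the Local Lemma. A
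variant of the argument gives $\Delta+14$ for large $\Delta$.
\end{abstract}

\noindent {\sc AMS Subject Classification:} \quad 05C15
\newline
{\sc Keywords:} adjacent vertex distinguishing edge coloring, adjacent
strong edge coloring, Local Lemma.

\section{Introduction}

Graphs are finite and simple; multigraphs may have parallel edges but no
loops. A set of edges is identified with the subgraph that it forms. Given
a proper edge coloring $c$, we write $S_c(v)$ for the set of colors on the
edges at $v$.

An edge $uv$ is a {\sf conflict} if $S_c(u)=S_c(v)$. Note that the ends of
a conflict have equal degrees. A proper edge coloring without conflicts is
an {\sf \avd-coloring}. A graph has one exactly when it has no isolated
edges, and the least number of colors needed is its {\sf \avd-chromatic
number}. Zhang, Liu and Wang expected this number to be very close to the
maximum degree $\Delta$.

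\begin{conj}
{\bf \cite{Zhang}} Every connected graph other than $K_2$ and $C_5$ has an
\avd-coloring with at most $\Delta+2$ colors.
\end{conj}

Balister, Gy\H{o}ri, Lehel and Schelp~\cite{Balister} confirmed this for
bipartite graphs and for $\Delta=3$, and obtained the general bound
$\Delta+O(\log\chi(G))$. Hatami was the first to make the error term a
constant.

\begin{known}
\label{hatami}
{\bf \cite{Hatami}} For $\Delta>10^{20}$, every graph of maximum degree
$\Delta$ without isolated edges has an \avd-coloring with at most
$\Delta+300$ colors.
\end{known}

His proof uncolors edges in two random phases, each with its own
application of the Local Lemma, and it needs both the Chernoff bound and
Talagrand's Inequality. Joret and Lochet~\cite{Joret} lowered $300$ to $19$
for sufficiently large $\Delta$. They apply entropy compression to an
algorithm with five types of bad events, and note that the Local Cut Lemma
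could be used with the same events. Our aim is a simple proof of
Theorem~\ref{hatami}. It turns out to need no assumption on $\Delta$.

\begin{theorem}
\label{main}
Every graph of maximum degree $\Delta$ without isolated edges has an
\avd-coloring with at most $\Delta+300$ colors.
\end{theorem}

We keep the outline of~\cite{Hatami}, including the idea of giving new
colors to a subgraph of bounded degree. Our first step is the contraction
used there, which goes back to Ghandehari and Hatami, and our third step is
a one-edge version of the last step there. Letting a vertex select a fixed
number of its edges at random, and forbidding large stars of selected edges
one by one, are devices found in both~\cite{Hatami} and~\cite{Joret}.

What is new is the treatment of conflicts. Whether $uv$ becomes a conflict
depends on the selections of all neighbors of $u$ and $v$, and these are
too many for a direct use of the Local Lemma. We match the edges at $u$
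with the edges at $v$ in advance, so that a conflict forces the partner of
every edge selected by $u$ to be selected too. Once the selection of $u$ is
specified, this condition involves only a bounded number of vertices. The
same idea improves the bound of~\cite{Joret}.

\begin{theorem}
\label{large}
For sufficiently large $\Delta$, Theorem~\ref{main} holds with $\Delta+14$
in place of $\Delta+300$.
\end{theorem}

The proof of Theorem~\ref{main} relies on the inequality
$\binom{a}{b}\le(ea/b)^b$ and on two standard tools (see~\cite{Vizing}
and~\cite{Molloy}).

\begin{known}
{\rm [Vizing's Theorem]} A multigraph of maximum degree $D$ and
multiplicity at most $2$ has a proper edge coloring with at most $D+2$
colors.
\end{known}

\begin{known}
{\rm [The Asymmetric Local Lemma]} Let $\mathcal A$ be a finite family of
events, each of probability at most $1/4$. Suppose that every
$A\in\mathcal A$ is mutually independent of the events outside
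$\mathcal D_A\cup\{A\}$, where $\mathcal D_A\subseteq\mathcal A$ and
$\sum_{B\in\mathcal D_A}\Prob[B]\le 1/4$. Then with positive probability no
event of $\mathcal A$ occurs.
\end{known}

Section~2 contains the whole proof of Theorem~\ref{main}. Section~3 gives
the variant that proves Theorem~\ref{large}.

\section{Proof of Theorem~\ref{main}}

Let $G$ be the given graph and put $K=\Delta+300$. A vertex of $G$ is {\sf
big} if its degree exceeds $K/4$, and {\sf small} otherwise. Let $H$ be the
subgraph induced by the small vertices, and let $M$ be the set of isolated
edges of $H$. A conflict either joins two big vertices or lies in $H$, so
there are three kinds of conflicts to exclude.
\begin{itemize}
\item The first step excludes conflicts in $M$ by contracting these edges.
\item The second step excludes conflicts between big vertices by recoloring
a random subgraph of bounded degree.
\item The third step removes the conflicts in $E(H)\setminus M$ greedily.
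\end{itemize}

\subsection{First Step}

Form a multigraph $G'$ from $G$ by deleting each edge of $M$ and merging
its two ends. Merged vertices are not regarded as big. They have degree at
most $K/2-2$, and all their neighbors are big. Hence $G'$ has multiplicity
at most $2$, two big vertices are joined by at most one edge, and
\begin{equation}
\label{degree}
\Delta(G')\le\max\{\Delta,\;K/2-2\}.
\end{equation}

\begin{lemma}
\label{lift}
If $G'$ has a proper $K$-edge coloring with no conflict between big
vertices, then $G$ has a proper $K$-edge coloring whose conflicts all lie
in $E(H)\setminus M$.
\end{lemma}
\begin{proof}
Copy the coloring to $G-M$. An edge $uv\in M$ is adjacent to fewer than $K$
edges, so we can color it properly. The edges adjacent to $uv$ have
distinct colors, because they share an end in $G'$, and there is at least
one such edge, because $uv$ is not isolated in $G$. So $uv$ is not a
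conflict. The color sets of the big vertices are the same as in $G'$.
\end{proof}

\subsection{Second Step}

In this step we work in $G'$, and $E(v)$ denotes the set of edges at $v$.
By Vizing's Theorem we can fix a proper edge coloring $\sigma$ of $G'$ with
$\Delta(G')+2$ colors.

A {\sf rival pair} is an ordered pair $(u,v)$ of adjacent big vertices of
the same degree. For each rival pair fix a bijection
$\pi_{uv}:E(u)\to E(v)$ as follows. An edge whose color under $\sigma$ also
appears at $v$ is sent to the edge of that color at $v$, and the remaining
edges are matched arbitrarily. Thus $\pi_{uv}$ fixes $uv$, and it sends
every other edge to an edge that is not incident with $u$.

Call a set $F\subseteq E(G')$ {\sf separating} if for every rival pair
$(u,v)$ there is an edge $f\in E(u)\cap F$ with $\pi_{uv}(f)\notin F$.

\begin{lemma}
\label{recolor}
If $F$ is separating, then $G'$ has a proper edge coloring with at most
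$\Delta(G')+\Delta(F)+4$ colors and no conflict between big vertices.
\end{lemma}
\begin{proof}
Starting from $\sigma$, recolor $F$ properly with $\Delta(F)+2$ new colors,
using Vizing's Theorem. Let $(u,v)$ be a rival pair, and take
$f\in E(u)\cap F$ with $\pi_{uv}(f)\notin F$. The color
$\sigma(\pi_{uv}(f))$ is still present at $v$. It is absent from $u$, since
the only edge at $u$ that could have had this color is $f$, which has been
recolored.
\end{proof}

\begin{lemma}
\label{select}
There is a separating set $F$ with $\Delta(F)\le 296$.
\end{lemma}
\begin{proof}
We may assume that there is a big vertex, as otherwise $F=\emptyset$ will
do. Then $K-300=\Delta>K/4$, so $K>400$. Put $p=96/K$. We have $p<1/4$, and
$\Delta p^2<8$ because $K^2=(\Delta+300)^2\ge1200\Delta$.

Let every big vertex $u$ select a set $X_u$ of $12$ edges from $E(u)$,
uniformly and independently, and let $F$ be the union of these sets. The
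probability that $X_u$ contains $t$ given edges is at most
$(12/\deg(u))^t\le(p/2)^t$. For a set $Z$ of edges there are at most
$2^{|Z|}$ ways to name, for each edge of $Z$, an end that selects it.
Therefore
\begin{equation}
\label{spread}
\Prob[Z\subseteq F]\le p^{|Z|}.
\end{equation}

We use two types of bad events. Each event is determined by the selections
of a set of big vertices, called its {\sf support}.
\begin{itemize}
\item For a set $Z$ of $297$ edges with a common end, $A_Z$ is the event
that $Z\subseteq F$. Its support consists of the big ends of the edges of
$Z$.
\item For a rival pair $(u,v)$ and a set $X\subseteq E(u)$ of size $12$,
$B_{u,v,X}$ is the event that $X_u=X$ and
$\pi_{uv}(X\setminus\{uv\})\subseteq F$. Its support consists of $u$ and
the big ends of the edges of $\pi_{uv}(X\setminus\{uv\})$.
\end{itemize}
If no bad event occurs, then $F$ is as required. Every support has at most
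$298<2^9$ vertices, and each event is mutually independent of the events
whose supports are disjoint from its own. By the Local Lemma, it is enough
to show that for each big vertex $w$ the probabilities of the events with
$w$ in their support sum to at most $2^{-11}$.

An event $A_Z$ with $w$ in its support is specified by an edge at $w$, one
end of this edge, and $296$ further edges at that end. As $\Delta(G')\le K$,
these events contribute at most
$$2K\binom{K}{296}p^{297}\le192\left(\frac{96e}{296}\right)^{296}
<192\,(0.9)^{296}<2^{-15}.$$

The set $\pi_{uv}(X\setminus\{uv\})$ has at least $11$ edges and none of
them is incident with $u$. So its containment in $F$ is independent of
$X_u$, and (\ref{spread}) gives
$$\Prob[B_{u,v,X}]\le\Prob[X_u=X]\,p^{11}.$$
There are at most $2\Delta$ rival pairs with $w\in\{u,v\}$. Summing over
$X$, we see that each contributes at most $p^{11}$. If $w$ is in the
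support of $B_{u,v,X}$ and $w\notin\{u,v\}$, then $v$ is a neighbor of $w$
and $X$ contains $\pi_{uv}^{-1}(vw)$. Here there are at most $\Delta$
choices for $v$, then at most $\deg(v)$ choices for $u$, and $X_u$ contains
the required edge with probability $12/\deg(u)=12/\deg(v)$. So the events
of the second type contribute at most
$$2\Delta p^{11}+12\Delta p^{11}=14\,(\Delta p^2)\,p^9
<14\cdot8\cdot4^{-9}=14\cdot2^{-15}.$$
The total is less than $15\cdot2^{-15}<2^{-11}$.
\end{proof}

Apply Lemma~\ref{recolor} to this set $F$. If $\Delta(G')\le\Delta$, the
coloring has at most $\Delta+296+4=K$ colors. Otherwise, by~(\ref{degree}),
it has at most $2\Delta(G')+4\le K$ colors. Lemma~\ref{lift} now gives a
proper $K$-edge coloring of $G$ whose conflicts all lie in
$E(H)\setminus M$.

\subsection{Third Step}

Among all such colorings of $G$ take one with the fewest conflicts, and
suppose that it has a conflict $uv$. Since $uv\in E(H)\setminus M$, one of
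its ends, say $u$, has a small neighbor $w\ne v$. We recolor the single
edge $uw$.

At most $K/2-2$ edges are adjacent to $uw$, and each has the form $xy$ with
$x\in\{u,w\}$ and $y\notin\{u,w\}$. Such an edge rules out its own color
for $uw$. Since the color set of $y$ does not depend on the color of $uw$,
at most one of the colors that keep the coloring proper would make $xy$ a
conflict, and we rule out that color too. Fewer than $K$ colors are ruled
out in all, and we give $uw$ one of the others.

The new coloring is proper, and no edge adjacent to $uw$ is a conflict. In
particular $uv$ is no longer one. Whether $uw$ is a conflict does not
depend on its own color, and edges disjoint from $uw$ are unaffected. So we
have removed a conflict and created none, contrary to our choice. This
proves Theorem~\ref{main}.\hfill\rule{2mm}{2mm}

\section{Proof of Theorem~\ref{large}}

Here we need two more standard facts. The first is the Chernoff bound
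(see~\cite{Molloy}): a binomial variable $Y$ with mean at most $\mu$
satisfies $\Prob[|Y-\Ex[Y]|>\mu/100]\le2e^{-\mu/30000}$. The second is
Petersen's Theorem~\cite{Petersen}: the edges of a multigraph of maximum
degree at most $2r$ can be partitioned into $r$ sets of maximum degree at
most $2$.

Let $\Delta$ be large, and repeat the definitions of Section~2 with
$K=\Delta+14$. Then $\Delta(G')\le\Delta$ by~(\ref{degree}).
Lemmas~\ref{lift} and~\ref{recolor} and the third step do not depend on the
value of $K$, so it suffices to find a separating set $F$ with
$\Delta(F)\le10$.

Put each edge of $G'$ into a set $R$ independently with probability
$q=\Delta^{-4/5}$. The bad events are the following.
\begin{itemize}
\item For a vertex $v$ of $G'$, the event that
$|\deg_R(v)-q\deg_{G'}(v)|>q\Delta/100$.
\item For a rival pair $(u,v)$ and distinct $f,g\in E(u)$, the event that
$R$ contains $\{f,g,\pi_{uv}(f),\pi_{uv}(g)\}$. This set has three edges if
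$uv\in\{f,g\}$, and four otherwise.
\end{itemize}
A given edge $h$ lies in $E(u)\cup E(v)$ for $O(\Delta)$ rival pairs, and
equals $uv$ for at most two of them. If $h$ belongs to the set above, then
$h$ and $(u,v)$ determine one of $f,g$. So $h$ is involved in $O(\Delta^2)$
events with four edges and $O(\Delta)$ events with three edges, besides two
events of the first type. Their probabilities sum to at most
$$O(\Delta^2q^4)+O(\Delta q^3)+4e^{-q\Delta/30000}=O(\Delta^{-6/5}).$$
Each event depends on at most $\Delta$ edges, so by the Local Lemma we can
fix $R$ for which no bad event occurs.

Now $\Delta(R)\le1.01q\Delta$, and every big vertex has degree at least
$0.24q\Delta$ in $R$. Let $r=\lceil0.11q\Delta\rceil$. Split each vertex of
$R$ into at most five vertices of degree at most $2r$, in such a way that
each big vertex has a piece of degree exactly $2r$. Apply Petersen's
Theorem to the resulting multigraph, and let $F$ be one of the $r$ sets. A
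piece of degree $2r$ meets each of these sets in exactly two edges. Hence,
back in $G'$, we have $\Delta(F)\le10$, and every big vertex $u$ is
incident with two distinct edges $f,g\in F$. For any rival pair $(u,v)$,
one of $\pi_{uv}(f)$ and $\pi_{uv}(g)$ lies outside $R$, and so outside
$F$. Thus $F$ is separating.\hfill\rule{2mm}{2mm}

\end{document}
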